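# All-order effective Hamiltonian and NOON states for dipolar bosons in a triple-well potential

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study the long-time dynamics of the integrable model of dipolar bosons in three aligned wells. Its resonant regime has been described by a second-order effective Hamiltonian, linear in a conserved operator, whose accuracy was tested numerically. We construct the effective Hamiltonian to all orders and prove that the series converges. For Fock initial states we bound the fidelity up to times exponential in the population imbalance, with an error of optimal order. The nonlinear terms change the entanglement that the device can generate. Starting with all particles in one outer well, free evolution produces a NOON state, and the entanglement entropy reaches asymptotically twice the maximum predicted at second order.**

## 1 Introduction

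Ultracold bosons in a few coupled wells offer a simple setting in which to create many-particle entanglement. For dipolar atoms in three aligned wells [1], the couplings can be tuned so that the model is integrable [2]. At strong interaction the particles then oscillate between the outer wells, while the central population stays nearly constant [3].

Tonel, Ymai, Wittmann, Foerster and Links [4] described this resonant regime by an effective Hamiltonian proportional to a conserved operator $Q$. They derived closed formulae for the evolution of Fock states and checked them by numerical fidelity computations. The same Hamiltonian underlies the control protocol of [5], where NOON states are obtained from an entangled input by breaking integrability. Four-well protocols produce NOON states with the help of measurements or applied fields [6]. Bethe ansatz treatments of related models [7, 8] also give the resonant energies to second order in the tunneling.

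These treatments do not determine how long the approximation lasts, or what happens afterwards. General uniform-in-time estimates exist [9], but they involve the norm of the tunneling term, which is proportional to the particle number $N$.

Our objective is to answer both questions. We obtain the effective Hamiltonian as a convergent power series in $Q$, with upper and lower bounds on the error of the evolved state. We then show that its fourth-order term generates NOON states from unentangled input, with no measurement, driving or breaking of integrability.

Several ingredients are known. The mapping to a Hill equation extends that of Anglin, Drummond and Smerzi for the symmetric double well [10], and is of the type reviewed in [11]. Quadratic growth of convergence radii with the level index was proved for Sturm–Liouville problems by Volkmer [12]. One-axis twisting is due to Kitagawa and Ueda [13], and the formation of cat states under a quadratic Hamiltonian is standard [14]. Our contribution is to derive this nonlinearity within the integrable model and to control every correction uniformly in $N$.

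Sect. 2 gives the energy bands to all orders, and Sect. 3 gives the fidelity bounds. Entanglement is treated in Sect. 4, and the lifetime of the second-order description in Sect. 5. Sect. 6 concludes. The longer proofs are in the appendices.

## 2 Integrable Hamiltonian

With $\hbar=1$ and $U,J>0$, the Hamiltonian is

$$H=U(N_1-N_2+N_3)^2+\frac{J}{\sqrt2}\left(a_1^\dagger a_2+a_2^\dagger a_1+a_2^\dagger a_3+a_3^\dagger a_2\right).\tag{1}$$

It commutes with $N=N_1+N_2+N_3$ and with

$$Q=\tfrac12(a_1^\dagger-a_3^\dagger)(a_1-a_3).\tag{2}$$

This is the operator of [4] divided by $J^2$, and its eigenvalues are $q=0,\dots,N$. In the sector $Q=q$, let $|n\rangle$ have $n$ particles in well 2 and $N-q-n$ in the mode $(a_1+a_3)/\sqrt2$. Then

$$H|n\rangle=U(N-2n)^2|n\rangle+\beta_n|n-1\rangle+\beta_{n+1}|n+1\rangle,\qquad \beta_n=J\sqrt{n(N-q-n+1)}.\tag{3}$$

Fix a central population $l$, and put $L=N-l$ and $D=|N-2l|$. We assume $D\ge3$ throughout. The *band* consists of the levels that tend to $UD^2$ as $J\to0$. It has at most two levels in each sector.

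Two dimensionless parameters control the analysis:

$$\eta=\frac{10J(N+1)}{UD^2},\qquad \epsilon=\frac{J\sqrt B}{\Delta},\qquad\text{where}\quad \Delta=4U(D-1),\quad B=\frac{(N+1)^2-(D-1)^2}{4}.\tag{4}$$

The first governs the energies and the second governs the states. Since $B\ge D$, we have $(N+1)^2/B\le(D+1)^2/D$, and therefore

$$\eta\le 40\,\epsilon/\sqrt D.\tag{5}$$

Our first result is proved in Appendix A. *There are real numbers $g_{rs}$, depending only on $N$ and $D$ and satisfying $|g_{rs}|\le1/2$, with the following property. For $\eta<1$ define the convergent series*

$$\mathcal E(q)=UD^2+\frac{J^2}{8U}+UD^2\sum_{r+s\ge1}g_{rs}\,\eta^{2r+4s}\left(1-\frac{2q}{N+1}\right)^r.\tag{6}$$

*Then every level $E$ of the band in the sector $q$ obeys*

$$|E-\mathcal E(q)|\le\tfrac12UD^2\eta^D.\tag{7}$$

For $l=0$ the condition $\eta<1$ reads $UN/J>10(1+1/N)$. The series therefore converges at fixed $UN/J$, however large $N$ is. For the example $N=60$, $l=9$, $U/J=0.7$ of [4] we have $\eta<1/2$, and the right side of (7) is below $3\times10^{-10}U$.

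Up to a constant, the terms of order $J^2$ and $J^4$ in (6) are

$$-\omega_l\,q+\kappa_l\left(q-\frac{N+1}{2}\right)^2,\tag{8}$$

with

$$\omega_l=\frac{J^2(N+1)}{4U(D^2-1)},\qquad 
\kappa_l=\frac{J^4}{128U^3}\,\frac{(5D^2+7)(N+1)^2-3(D^2-1)^2}{(D^2-1)^3(D^2-4)}.\tag{9}$$

The first term is the effective Hamiltonian of [4]. The second never vanishes, because $D\le N$ implies $\kappa_l\ge J^4(N+1)^2/(64U^3D^6)$. In terms of (6), these formulae give $g_{10}\ge1/800$ and $g_{20}\ge40^{-4}$.

## 3 Quantum dynamics

We take the initial states $|\Psi_0\rangle=|L-k,l,k\rangle$, $0\le k\le L$, and write $|\Psi(t)\rangle=e^{-iHt}|\Psi_0\rangle$. The effective Hamiltonian and the fidelity are

$$H_{\rm eff}=\mathcal E(Q),\qquad F(t)=\left|\langle\Psi_0|e^{iH_{\rm eff}t}|\Psi(t)\rangle\right|.$$

Define

$$w=\frac{J^2(lL+l+L/2)}{\Delta^2(1-3\epsilon)^2}\le\frac{2\epsilon^2}{(1-3\epsilon)^2}.\tag{10}$$

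*If $\eta<1$ and $\epsilon\le1/5$, then for every $k$ and all $t\ge 0$,*

$$F(t)\ge1-2w-\tfrac18\left(UD^2\eta^Dt\right)^2.\tag{11}$$

*More generally, for any real function $f$,*

$$\left|\langle\Psi_0|e^{if(Q)}|\Psi(t)\rangle\right|\ge1-2w-\tfrac12\left(\tfrac12UD^2\eta^Dt+\big\|\big(t\mathcal E(Q)-f(Q)\big)\Psi_0\big\|\right)^2.\tag{12}$$

The infidelity thus stays of order $\epsilon^2$ up to the time $\epsilon\,\eta^{-D}/(UD^2)$.

There is a matching converse. *For every $\epsilon>0$, at the time $t_0=\Delta^{-1}\sqrt{6/(4+11\epsilon^2)}$,*

$${\rm Prob}(N_2\ne l)\ge\frac{3\epsilon^2}{8+22\epsilon^2}.\tag{13}$$

Hence no effective Hamiltonian that conserves $N_2$ can improve the term $2w$ by more than a constant factor. Inequalities (11)–(13) are proved in Appendix B.

For $l=0$ we have $\epsilon=J\sqrt N/(4U(N-1))$, so the threshold for high fidelity is $UN/J\gg\sqrt N$. The usual resonance condition $UN/J\gg1$ is enough for the energies, but by (13) it is not enough for the state. An estimate based on the ratio of the tunneling norm $JN$ to the gap $\Delta$ would require $UN/J\gg N$.

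We now extract the leading nonlinear dynamics. From here on $\epsilon\le1/5$ and $\eta\le\eta_0$, where $\eta_0\le1/2$ is a sufficiently small absolute constant. The letter $C$ denotes absolute constants, independent of $N,l,k,U,J$ and $t$.

Set $\omega=-\mathcal E'(L/2)$ and $\kappa=\mathcal E''(L/2)/2$. Differentiating (6) term by term, and using the bounds on the $g_{rs}$, gives for $0\le q\le N$

$$\omega=\omega_l\left(1+O(\eta^2)\right),\qquad \kappa=\kappa_l\left(1+O(\eta^2)\right),\qquad \frac{\kappa}{\omega}+\frac{|\mathcal E'''(q)|}{\kappa}\le\frac{C\eta^2}{N}.\tag{14}$$

It also gives $UD^2\le C\kappa N^2\eta^{-4}$.

On states with $N_2=l$ we have $Q=L/2-\mathcal J_x$, where $\mathcal J_x=(a_1^\dagger a_3+a_3^\dagger a_1)/2$. This operator connects $N_3=n$ to $N_3=n+1$ with matrix element $\frac12\sqrt{(n+1)(L-n)}$. It follows that $\|\mathcal J_x^j\Psi_0\|\le[L(k+3)]^{j/2}$ for $j\le3$. Define

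$$|\theta,\tau\rangle=e^{-i(\theta\mathcal J_x+\tau\mathcal J_x^2)}|\Psi_0\rangle,\qquad R=\frac{\eta^2[L(k+1)]^{3/2}}{N}+N^2\eta^{D-4}.\tag{15}$$

In (12), take $f$ to be the quadratic Taylor polynomial of $t\mathcal E$ at $L/2$, and bound the remainder by (14). The result is

$$|\langle\omega t,\kappa t|\Psi(t)\rangle|\ge1-2w-C(\kappa tR)^2.\tag{16}$$

When $R$ is small, the outer wells undergo one-axis twisting, and this remains accurate for twisting angles $\kappa t$ of order one. For $l=k=0$ and $N\ge6$, Eq. (5) gives $R\le C\epsilon^2/\sqrt N$.

## 4 Entanglement dynamics

For integer $q$ we have $e^{-i\pi q^2/2}=e^{-i\pi/4}\left(1+i(-1)^q\right)/\sqrt2$, as in [14]. The operator $(-1)^Q$ exchanges wells 1 and 3. For $k\ne L/2$, the state $|-\pi L/2,\pi/2\rangle$ therefore equals, up to a phase,

$$|{\rm cat}\rangle=\frac{|L-k,l,k\rangle+i\,|k,l,L-k\rangle}{\sqrt2}.\tag{17}$$

Choose a time $t_*$ with $\omega t_*\equiv-\pi L/2 \pmod{2\pi}$ and $|t_*-\pi/(2\kappa)|\le\pi/\omega$. By (14), $|\kappa t_*-\pi/2|\le C\eta^2/N$. Replacing $\kappa t_*$ by $\pi/2$ in the polynomial $f$ thus adds at most $CR$ to the norm in (12), and

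$$|\langle{\rm cat}|\Psi(t_*)\rangle|\ge1-2w-CR^2.\tag{18}$$

No commensurability between $\omega$ and $\kappa$ is needed.

*In particular, for $|\Psi_0\rangle=|N,0,0\rangle$ with $N\ge6$, the fidelity of $|\Psi(t_*)\rangle$ with the NOON state $(|N,0,0\rangle+i|0,0,N\rangle)/\sqrt2$ satisfies*

$$F_{\rm NOON}\ge1-\frac{\epsilon^2}{(1-3\epsilon)^2}-\frac{C\epsilon^4}{N},\qquad 
t_*=\frac{32\pi U^3(N-1)^3(N-2)}{J^4}\left(1+O(\eta^2)\right).\tag{19}$$

At fixed $\epsilon\le1/5$, the hypothesis $\eta\le\eta_0$ holds for all large $N$ by (5). For example, $\epsilon=0.05$ gives $F_{\rm NOON}>0.996$ for all sufficiently large $N$. The required time $t_*\simeq\pi N^2/(8U\epsilon^4)$ is polynomial in $N$.

Next we consider the von Neumann entropy $S_1$ of well 1, with logarithms to base 2. Number conservation makes the reduced density matrix diagonal. So $S_1$ is the Shannon entropy of $N_1$, and $S_1\le\log(N+1)$.

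For $k=0$, the second-order theory gives a binomial distribution at all times, and hence $S_1\le\frac12\log L+C$. The same limit applies to the coherent states that the protocol of [5] produces from $|N,0,0\rangle$. The exact dynamics exceeds it.

*For $k=0$ and $L\ge1$ there is a time $t\le\pi/(\kappa\sqrt L)$ at which*

$$S_1\ge\left(1-16w-\frac{CR^2}{L}\right)\log L-C.\tag{20}$$

The proof is in Appendix C. For $|N,0,0\rangle$ it gives $S_1\ge(1-C\epsilon^2)\log N-C$. As $N\to\infty$ and $\epsilon\to0$, this is twice the second-order maximum, and it is the largest possible value to leading order.

## 5 Coherent state description

Any effective Hamiltonian linear in $Q$ produces one of the states $|\theta,0\rangle$. The formulae of [4] correspond to $\theta=\omega_lt$. We can now determine when all such descriptions fail.

*Let $k=0$ and fix $l$. In the limit $N\to\infty$, $\epsilon\to0$, with $u=\kappa Lt/2$ fixed,*

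$$\max_\theta|\langle\theta,0|\Psi(t)\rangle|\longrightarrow(1+u^2)^{-1/4}.\tag{21}$$

To see this, use (16) to replace $|\Psi(t)\rangle$ by $|\omega t,\kappa t\rangle$. The overlap is then the mean of $e^{i(\theta-\omega t)X-2iuX^2/L}$, where $X$ is a centred binomial variable of variance $L/4$. By the local limit theorem, replacing the binomial weights by Gaussian weights costs $o(1)$ in $\ell^1$. This error is uniform in $\theta$.

Poisson summation now gives a sum over $j\in\mathbb Z$ of terms with moduli

$$(1+u^2)^{-1/4}\exp\left(-\frac{L(\theta-\omega t+2\pi j)^2}{8(1+u^2)}\right).$$

All terms except the largest sum to $o(1)$, which proves (21).

For $l=0$, the value $u=1$ is reached after about $(16/\pi)(UN/J)^2$ periods of oscillation. Adjusting the frequency cannot extend this lifetime. By contrast, (11) remains accurate for a time exponential in $N$.

## 6 Conclusion

We have obtained the effective Hamiltonian of the integrable triple well to all orders, for every band with $|N-2l|\ge3$. Its accuracy is proved for exponentially long times, and the error is of optimal order. The fourth-order term twists the state of the outer wells. This produces NOON states and asymptotically maximal entanglement entropy from the input $|N,0,0\rangle$.

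The results concern the closed, exactly integrable model. The constants $C$ and $\eta_0$ have not been optimised, so (16)–(20) are asymptotic guarantees, whereas (7) and (11)–(13) are fully explicit. The NOON time is also long: for $N=60$ and $U/J=0.17$, the leading term in (19) is about $2\times10^4$ periods. Particle loss and deviations from integrability would have to be assessed before any experimental use. Another natural problem is the extension to the multi-well models of [2, 6, 8].

## A Hill equation for the energy bands

**The mapping.** Put $h=J/U$, $z=e^{2ix}$ and $P=z\partial_z$. Represent $|n\rangle$ by $z^{n-N/2}/\sqrt{n!\,(N-q-n)!}$. Then (3) becomes

$$H/U=4P^2+h\left[z^{-1}(N/2+P)+z(N/2-q-P)\right].$$

Writing an eigenfunction as $e^{h(z+1/z)/8}v$ removes the first derivative. Every level $E$ therefore gives an eigenvalue $\alpha=E/U-h^2/8$ of

$$-v''+D^2Wv=\alpha v,\qquad v(x+\pi)=(-1)^Dv(x),\qquad W=\sum_{j=\pm1,\pm2}W_jz^j.\tag{22}$$

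With $\zeta=1-2q/(N+1)$ and $c=D^2/(N+1)^2$, the coefficients are

$$W_1=\frac{\eta\zeta}{20},\qquad W_{-1}=\frac{\eta}{20},\qquad W_{\pm2}=-\frac{c\,\eta^2}{1600}.\tag{23}$$

Note that $|\zeta|\le1$ and $c<1$. We study (22) for complex coefficients in the polydisc $|W_{\pm1}|\le1/20$, $|W_{\pm2}|\le1/1600$.

**Isolating two eigenvalues.** On the strip $|{\rm Im}\,x|\le\frac12\ln2$ we have $|W|\le0.128$ and $|W'|\le0.261$. Let $\alpha=D^2\mu^2$ with $|\mu-1|\le1/5$, so that $|W/\mu^2|\le1/5$. Define

$$p(x)=D\mu\sqrt{1-W/\mu^2},\qquad \nu=\frac1\pi\int_0^\pi p\,dx.$$

Since $W$ has mean zero, the binomial series gives

$$\left|\frac{\nu}{D\mu}-1\right|\le0.9-\sqrt{0.8}<0.006,\qquad \left|\frac\nu p-1\right|\le\frac{1.006}{\sqrt{0.8}}-1<\frac18.$$

Thus $|\nu/D-\mu|<1/30\le1/5-1/(2D)$. By Rouché's theorem, each $\nu$ in the disc $|\nu-D|\le1/2$ comes from a unique $\mu$, which is analytic in $\nu$ and the $W_j$. The disc is thereby mapped conformally onto a region $\Omega$ of the $\alpha$-plane, on which $|\alpha-D^2|<D^2/2$.

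Next we choose a path along which $\int p\,dx/\nu$ is real. Solve $dx/d\xi=\nu/p(x)$ with $x(0)=0$, for real $|\xi|\le\pi/2$. The solution obeys $|x-\xi|\le\pi/16$, so it stays in the strip. The function $\xi(x)=\int_0^xp/\nu$ is injective on the strip, because its derivative has positive real part. It also satisfies $\xi(x+\pi)=\xi(x)+\pi$. The endpoints of the path therefore differ by $\pi$, and the trace $T$ of the monodromy matrix can be computed along it.

Substitute $v=p^{-1/2}(y_1+y_2)$ and $v'=ip^{1/2}(y_1-y_2)$. This periodic change of variables gives, in terms of Pauli matrices,

$$\frac{dy}{d\xi}=(i\nu\sigma_z+\chi\sigma_x)y,\qquad \chi=-\frac\nu p\,\frac{W'}{4(\mu^2-W)},\qquad \pi|\chi|<\frac12.$$

In the Dyson series in $\chi$, the odd terms are traceless. Hence, for $|\nu-D|\le1/2$,

$$|T-2\cos\pi\nu|\le2e^{\pi/2}\left(\cosh\tfrac12-1\right)<2.$$

On the boundary circle,

$$|2\cos\pi\nu-2(-1)^D|=4\left|\sin\frac{\pi(\nu-D)}2\right|^2\ge4\sin^2\frac\pi4=2.$$

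The eigenvalues of (22) are the zeros of $T-2(-1)^D$. By Rouché's theorem there are exactly two zeros $\alpha_\pm$ in $\Omega$, counted with multiplicity, and none on its boundary.

By the argument principle, the functions

$$M=\tfrac12(\alpha_++\alpha_-)-D^2,\qquad Z=\tfrac14(\alpha_+-\alpha_-)^2$$

are analytic on the polydisc. They satisfy $|M|\le D^2/2$ and $|Z|\le D^4/4$. For real $W_j$, complex conjugation combined with $x\to-x$ preserves the construction, so $M$ is real.

A level of the band starts at $\alpha=D^2$ when $J=0$. As $J$ increases with $\eta<1$, both the level and $\Omega$ vary continuously, and the level cannot cross the boundary. It therefore equals $\alpha_+$ or $\alpha_-$.

**The splitting.** Replace $W_j$ by $\lambda^{|j|}W_j$. For small $\lambda$ and $|\alpha-D^2|\le1$, a Neumann series eliminates all Fourier modes except $e^{\pm iDx}$. The eigenvalue condition becomes the vanishing of a $2\times2$ determinant,

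$$\left(\alpha-D^2-\Sigma(\alpha)\right)^2-\gamma_+(\alpha)\gamma_-(\alpha)=0.$$

The diagonal entries agree because (22) is symmetric for the bilinear form $\int v_1v_2\,dx$. The off-diagonal entries $\gamma_\pm$ change the power of $z$ by $D$, so they are $O(\lambda^D)$. For small $\lambda$ this equation has two roots in the disc, and they are $\alpha_\pm$.

Let $\alpha_0$ be the root of $\alpha=D^2+\Sigma(\alpha)$ near $D^2$. The argument principle on $|\alpha-D^2|=1$ gives $\alpha_+^r+\alpha_-^r=2\alpha_0^r+O(\lambda^{2D})$ for $r=1,2$. Consequently

$$M=\alpha_0-D^2+O(\lambda^{2D}),\qquad Z=O(\lambda^{2D}).\tag{24}$$

Schwarz's lemma now yields $|Z|\le D^4|\lambda|^{2D}/4$ for all $|\lambda|\le1$. The coefficients (23) have this scaled form with $\lambda=\eta$. This proves (7), with $\mathcal E=U(D^2+h^2/8+M)$.

**The series.** Translation of $x$ leaves $M$ unchanged. Its Taylor series therefore contains only monomials $W_1^rW_2^sW_{-1}^{r'}W_{-2}^{s'}$ with $r+2s=r'+2s'$. Let $D^2G(X,Y)$ be the value of $M$ at

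$$W_1=\frac X{20},\qquad W_{-1}=\frac1{20},\qquad W_2=-\frac{cY}{1600},\qquad W_{-2}=-\frac c{1600}.$$

Then the value of $M$ at (23) is $D^2G(\eta^2\zeta,\eta^4)$. The function $G$ is analytic on the unit bidisc, bounded by $1/2$, and zero at the origin. Cauchy's estimate gives (6) with $|g_{rs}|\le1/2$.

**The first coefficients.** Put $V_j=D^2W_j$ and $\delta_j=D^2-(D+2j)^2$. Since $2D\ge6$, Eq. (24) allows $M$ to be computed through order $h^4$ by nondegenerate perturbation theory:

$$\begin{aligned}
M={}&V_1V_{-1}\left(\frac1{\delta_1}+\frac1{\delta_{-1}}\right)+V_2V_{-2}\left(\frac1{\delta_2}+\frac1{\delta_{-2}}\right)\\
&+(V_1^2V_{-2}+V_{-1}^2V_2)\left(\frac1{\delta_1\delta_2}+\frac1{\delta_1\delta_{-1}}+\frac1{\delta_{-1}\delta_{-2}}\right)\\
&+V_1^2V_{-1}^2\left[\frac1{\delta_1^2\delta_2}+\frac1{\delta_{-1}^2\delta_{-2}}-\left(\frac1{\delta_1}+\frac1{\delta_{-1}}\right)\left(\frac1{\delta_1^2}+\frac1{\delta_{-1}^2}\right)\right]+O(h^6).
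\end{aligned}$$

In order, the four coefficients equal

$$\frac1{2(D^2-1)},\qquad\frac1{2(D^2-4)},\qquad\frac3{8(D^2-1)(D^2-4)},\qquad\frac{5D^2+7}{32(D^2-1)^3(D^2-4)}.$$

Inserting $V_1=h(N+1-2q)/2$, $V_{-1}=h(N+1)/2$ and $V_{\pm2}=-h^2/16$ gives (8) and (9).

As a check, perturbation theory applied directly to (3) with $l=0$ gives the fourth-order shift

$$\frac{J^4(N-q)(1-q)}{64U^3(N-1)^3(N-2)},$$

which agrees with (8) up to a constant.

## B Fidelity bounds

Work in a sector $q\le L$. Write $K=H-UD^2=A+V$, where $A$ is diagonal and $V$ is the tunneling term.

Put $D_n=|N-2n|$ and $y_n=|D_n^2-D^2|/4$, so that $|A_{nn}|=4Uy_n$. From (3),

$$\max(\beta_n^2,\beta_{n+1}^2)\le\frac{J^2}4\left[(N+1)^2-(D_n-1)^2\right]\le J^2(B+y_n).\tag{25}$$

If $y_n\ne0$, then $y_n\ge D-1$. Since $\sqrt{B+y}/y$ decreases with $y$ and $B\ge D$, it follows that $\max(\beta_n,\beta_{n+1})\le\sqrt2\,\epsilon|A_{nn}|$.

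The operator $V$ is a sum of two weighted shifts. For $\psi\perp\ker A$ we therefore have $\|V\psi\|\le2\sqrt2\,\epsilon\|A\psi\|$, and

$$\|K\psi\|\ge(1-3\epsilon)\Delta\|\psi\|.$$

The kernel of $A$ is spanned by $|l\rangle$, together with $|N-l\rangle$ if that state lies in the sector. Their images under $V$ are orthogonal because $D\ge3$. So (25) gives $\|K\psi\|\le\sqrt2\,\epsilon\Delta\|\psi\|$ on $\ker A$.

Apply the min–max principle to $K^2$, with $\epsilon\le1/5$. Exactly $\dim\ker A$ eigenvalues of $K$ have modulus below $0.3\Delta$. All the others have modulus at least $(1-3\epsilon)\Delta\ge0.4\Delta$. This separation persists as $J$ decreases to zero, so the first group is the band.

In each sector,

$$\sigma_q^2:=\|K|l\rangle\|^2=J^2\left[l+(2l+1)(L-q)\right]\le2\epsilon^2\Delta^2.$$

Since $\langle Q\rangle=L/2$ in the initial state, $\|K\Psi_0\|^2=J^2(lL+l+L/2)$. By Chebyshev's inequality, the spectral weight of $\Psi_0$ outside the band is at most $w$.

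The operators $H$ and $Q$ commute. The real part of the overlap in (12) is therefore the mean of $\cos\phi$, with $\phi=Et-f(q)$, over their joint spectral distribution. Outside the band use $\cos\phi\ge-1$. Inside it use $\cos\phi\ge1-\phi^2/2$, together with (7) and Minkowski's inequality. This proves (12), and the choice $f=t\mathcal E$ gives (11).

For the converse, note that $\langle l|K|l\rangle=0$. The diagonal entries at $l\pm1$ have modulus at most $4U(D+1)\le2\Delta$. By (25), $\beta_{l-1}^2$ and $\beta_{l+2}^2$ are at most $3\epsilon^2\Delta^2$. Hence

$$\langle l|K^4|l\rangle\le\sigma_q^4+(4+3\epsilon^2)\Delta^2\sigma_q^2.$$

Apply $\cos\phi\le1-\phi^2/2+\phi^4/24$ to the difference of two independent samples from the spectral distribution of $K$. This gives

$$|\langle l|e^{-iKt}|l\rangle|^2\le1-\sigma_q^2t^2+\frac{t^4}{12}\left(\langle l|K^4|l\rangle+3\sigma_q^4\right)\le1-\sigma_q^2t^2\left(1-\frac{(4+11\epsilon^2)\Delta^2t^2}{12}\right).$$

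At $t=t_0$ the last bracket equals $1/2$. Since $B=lL+\max(l,L)$, the mean of $\sigma_q^2$ is at least $\epsilon^2\Delta^2/2$. Averaging over $q$ proves (13).

## C Entropy estimate

Let $m$ be the even integer with $\sqrt L\le m<\sqrt L+2$, and take $t=\pi/(m\kappa)$. The function $e^{-i\pi q^2/m}$ has period $m$. Completing the square shows that its discrete Fourier coefficients have equal moduli, and Parseval's identity fixes these at $m^{-1/2}$. Thus

$$|\omega t,\kappa t\rangle=\sum_{s=0}^{m-1}c_s\,|\varphi+2\pi s/m,0\rangle,\qquad|c_s|=m^{-1/2},$$

for some angle $\varphi$. Decompositions of this kind are familiar from [14].

The amplitude of $|L-n,l,n\rangle$ in $|\theta,0\rangle$ has modulus

$$f_n(\theta)=\binom Ln^{1/2}|\sin(\theta/2)|^n\,|\cos(\theta/2)|^{L-n}.$$

Define $\theta_n\in[0,\pi]$ by $\sin^2(\theta_n/2)=n/L$. For $|\theta|\le\pi$, the weighted arithmetic–geometric mean inequality gives

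$$\frac{f_n(\theta)}{f_n(\theta_n)}\le\cos^L\frac{|\theta|-\theta_n}2\le e^{-L(|\theta|-\theta_n)^2/8}.$$

The $m$ angles are spaced by at least $2\pi/(3\sqrt L)$, so the sum of $f_n$ over them is at most $Cf_n(\theta_n)$. Stirling's formula gives $f_n(\theta_n)^2\le C\sqrt{L/((n+1)(L-n+1))}$. The probability of $N_1=L-n$ in the twisted state therefore satisfies

$$\tilde p_n\le\frac C{\sqrt{(n+1)(L-n+1)}}\qquad(0\le n\le L),$$

and it vanishes for other $n$.

Let $p_n$ be the same probability in $|\Psi(t)\rangle$. Choose the global phase so that the overlap of the two states is nonnegative. Let $e_n$ be the squared norm of the component of their difference with $N_1=L-n$. Then $\sqrt{p_n}\le\sqrt{\tilde p_n}+\sqrt{e_n}$, and (16) gives $\sum_ne_n\le4w+CR^2/L$.

Let $I$ be the set of $n$ with $e_n\le\tilde p_n$. On $I$ we have $p_n\le4\tilde p_n$, while the total probability outside $I$ is at most $4\sum_ne_n$. Therefore

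$$S_1\ge-\sum_{n\in I}p_n\log p_n\ge\left(1-16w-\frac{CR^2}L\right)\log L-\sum_{n\in I}p_n\log(Lp_n).$$

Since $\log y\le C\sqrt y$, the last sum is at most

$$C\sqrt L\sum_{n=0}^L\left[(n+1)(L-n+1)\right]^{-3/4}\le C.$$

This proves (20).
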